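# Exact fronts and asymptotic spheres for fractional reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulon and Yangari located the level sets of cooperative fractional KPP systems up to multiplicative constants. We remove the cooperativity and KPP assumptions, and identify the limiting profile and the exact constant. Under further conditions we prove two finer results, which appear to be new even for the scalar logistic equation. First, the unrescaled level sets approach spheres with a common fixed centre, exponentially fast in Hausdorff distance. Second, their radius has an explicit second term, which changes sign at the half-Laplacian.

## 1. Introduction

We study $u=(u_1,\dots,u_m)$ solving

$$\partial_tu_i+(-\Delta)^{\alpha_i}u_i=f_i(u)\quad(t>0,\ x\in\mathbb R^d),\qquad u(0,\cdot)=u_0, \tag{1}$$

where $d,m\ge1$, $\alpha_i\in(0,1]$ and $\alpha:=\min_i\alpha_i<1$. Write $F=(f_i)$, let $\lambda>0$ be the principal eigenvalue of $A=(a_{ij})=DF(0)$, and set

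$$p=d+2\alpha,\qquad \sigma=\lambda/p,\qquad R=R(t)=e^{\sigma t}.$$

### 1.1 Known results

**Systems.** Coulon and Yangari [CY] treat strictly cooperative systems satisfying the strong KPP condition
$$c\,v_i^{1+\delta_1}\le (Av)_i-f_i(v)\le C|v|^{1+\delta_2},\qquad \delta_1,\delta_2\ge 2/p.$$
They prove that $u_i$ is small for $|x|\ge CR$ and bounded below for $|x|\le cR$. Yangari [Y] studies convergence to the steady state. I know of no sharper localization for systems.

**One equation.** The exponent $\sigma$ is due to Cabré and Roquejoffre [CR], and the localization $cR\le|x|\le CR$ to Cabré, Coulon and Roquejoffre [CCR]. The sharpest result I know is by Roquejoffre and Tarfulea [RT]. For KPP nonlinearities and exponentially decaying data, they prove convergence to a profile in the variable $x/R$, and
$$\{u=\theta\}\subset\{|x|=q_\theta R\,(1+O(e^{-\epsilon t}))\}$$
for some $q_\theta,\epsilon>0$. This error may grow exponentially. They leave open both weaker decay of the data and the symmetrization of the unrescaled level sets.

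For compactly supported data, [CR, Remark 1.7] observes that Jones's symmetrization theorem [J] extends to the fractional equation. Reflection arguments of that kind give annuli of bounded width. For the ordinary Laplacian one cannot do better in general: a direction-dependent shift persists, and level sets need not approach spheres [Ro, RRR].

### 1.2 Hypotheses

Vector inequalities are componentwise. We always assume the following.

* **(F1)** $F\in C^1(\mathbb R^m;\mathbb R^m)$ and $F(0)=0$. The matrix $A$ is irreducible, has nonnegative off-diagonal entries, and $\lambda>0$. For some $\delta\in(0,1]$, $|F(v)-Av|\le C|v|^{1+\delta}$ for small $v\ge0$.
* **(F2)** On each bounded subset of $\mathbb R^m_+$ we have $f_i(v)\ge c\sum_{j\ne i}a_{ij}v_j-Cv_i$ for some $c,C>0$.
* **(U)** $u_0\ge0$ is continuous, $u_0\not\equiv0$, $u_0=O(|x|^{-p})$, and the solution $u$ is global and bounded.

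We call $F$ *cooperative* if $\partial_jf_i\ge0$ on $\mathbb R^m_+$ for $j\ne i$. In that case (F2) follows from (F1). Indeed, $f_i(v)\ge f_i(v_je_j)-Cv_i$, and $s\mapsto f_i(se_j)$ is nondecreasing with slope $a_{ij}$ at $0$. Thus the setting of [CY], where boundedness comes from a constant supersolution, is included. So are non-KPP terms such as $u(1-u)(1+10u)$, and non-cooperative competition–mutation systems $f_i(v)=(Av)_i-v_i\sum_jc_{ij}v_j$ with $c_{ij}>0$.

We call the problem *monostable* if $F$ is cooperative and there is a constant vector $\bar u\ge u_0$ such that $F(\bar u)\le0$ and $F$ has exactly one zero $u^*\ne0$ in $[0,\bar u]$.

### 1.3 Results

**Theorem 1 (two-sided bound).** There is $C$ such that, for all $i$, all $t\ge1$ and all $x$,
$$C^{-1}\min(1,e^{\lambda t}|x|^{-p})\le u_i(t,x)\le C\min(1,e^{\lambda t}|x|^{-p}).$$
The upper bound holds for all $t\ge0$.

This already contains the main theorem of [CY].

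Let $\phi,\psi>0$ be right and left principal eigenvectors of $A$ with $\psi\cdot\phi=1$. Put $J=\{j:\alpha_j=\alpha\}$, and let $c_{d,\alpha}=4^\alpha\Gamma(\frac d2+\alpha)/(\pi^{d/2}|\Gamma(-\alpha)|)$ be the constant in the kernel of $(-\Delta)^\alpha$. Define the profile $\Phi$ and the constant $\kappa$ by

$$\lambda z\,\Phi'(z)=F(\Phi(z)),\qquad \Phi(z)=z\phi+O(z^{1+\delta})\quad(z\downarrow0), \tag{2}$$

$$\kappa=c_{d,\alpha}\sum_{j\in J}\psi_j\int_0^\infty e^{-\lambda t}M_j(t)\,dt,\qquad M_j(t)=\int_{\mathbb R^d}u_j(t,y)\,dy. \tag{3}$$

**Theorem 2 (profile and exact constant).** Assume that $|DF(v)-A|\le C|v|^\delta$ near $0$ and that $u_0=o(|x|^{-p})$. Then (2) has a unique solution on $(0,\infty)$, this solution is positive, and $0<\kappa<\infty$. For every $\eta>0$ and every $i$,
$$\sup_{|x|\ge\eta R(t)}\left|\frac{u_i(t,x)}{\Phi_i(\kappa e^{\lambda t}|x|^{-p})}-1\right|\longrightarrow0\qquad(t\to\infty).$$
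The convergence is exponentially fast if $u_0=O(|x|^{-p-\epsilon})$ for some $\epsilon>0$. In the monostable case $\Phi'>0$, $\Phi(\infty)=u^*$, and the supremum over all $x\ne0$ also tends to $0$.

The condition $o(|x|^{-p})$ cannot be relaxed to $O(|x|^{-p})$; see Remark 8.

Fix $i$. Call $\theta>0$ a *regular level* if $\Phi_i$ takes the value $\theta$ and $\Phi_i'(z_\theta)>0$ at the first such point $z_\theta$. For a small fixed $\eta>0$ put
$$r(t)=(\kappa/z_\theta)^{1/p}e^{\sigma t},\qquad \Sigma(t)=\{x:\ u_i(t,x)=\theta,\ |x|\ge(1-\eta)r(t)\}.$$
By Theorem 2, for large $t$ the front $\Sigma(t)$ meets every ray from the origin and lies in $\{|x|=(1+o(1))r(t)\}$. It is eventually independent of $\eta$ and of the choice of origin. All small levels are regular. In the monostable case every $\theta\in(0,u_i^*)$ is regular, and $\Sigma(t)$ is eventually the whole level set.

Let $\gamma_0\in(0,\infty]$ be the minimum of the following numbers:

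* $(\lambda-\operatorname{Re}\lambda')/\sigma$, for the eigenvalues $\lambda'\ne\lambda$ of $A$;
* $2(\alpha_j-\alpha)$, for the $j$ with $\alpha<\alpha_j<1$.

For a single equation, $\gamma_0=\infty$.

**Theorem 3 (convergence to spheres).** Let $F\in C^2$ and $u_0=O(|x|^{-p-2})$. Assume one of the following:

1. $\alpha\ge\frac12$;
2. $F$ is cooperative and $u_0$ has compact support;
3. the problem is monostable and $DF(u^*)\chi<0$ for some vector $\chi>0$.

Then the point
$$x_*=\frac{c_{d,\alpha}}{\kappa}\sum_{j\in J}\psi_j\int_0^\infty e^{-\lambda t}P_j(t)\,dt,\qquad P_j(t)=\lim_{\ell\to\infty}\int_{|y|<\ell}y\,u_j(t,y)\,dy, \tag{4}$$
is well defined. There is $\gamma>0$ such that, for every component and every regular level, there are radii $\rho(t)$ with
$$\operatorname{dist}_{\rm Hausdorff}\big(\Sigma(t),\{|x-x_*|=\rho(t)\}\big)=O(e^{-\gamma\sigma t}).$$
In cases 2 and 3, every $\gamma\in(0,1]$ with $\gamma<\min(2\alpha,\gamma_0)$ is admissible.

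**Theorem 4 (second term).** Let $F\in C^2$, $u_0=O(|x|^{-p-2})$ and $\gamma_0>2\alpha$. Let $x_*$ be given by (4) if $\alpha\ge\frac12$, and be arbitrary otherwise. Put
$$\varpi=\sum_{j\in J}\psi_j\phi_j,\qquad \beta=-4^\alpha\,\frac{\Gamma(\frac d2+2\alpha)\,\Gamma(-\alpha)}{\Gamma(\frac d2+\alpha)\,\Gamma(-2\alpha)}, \tag{5}$$
with $\beta=0$ at $\alpha=\frac12$. For every regular level, uniformly in $x\in\Sigma(t)$,
$$|x-x_*|=r(t)+\frac{\beta\varpi}{d+2\alpha}\;t\;r(t)^{1-2\alpha}+O\big(r(t)^{1-2\alpha}\big). \tag{6}$$

For $\alpha<\frac12$ we have $\beta<0$, so the front lags behind $r(t)$ by an unbounded distance. For $\alpha=\frac12$ the difference is bounded. For $\alpha>\frac12$ we have $\beta>0$, and the front approaches the sphere $|x-x_*|=r(t)$ from outside.

All four theorems apply to $\partial_tu+(-\Delta)^\alpha u=u-u^2$, for every $\alpha\in(0,1)$ and every nonzero continuous $0\le u_0=O(|x|^{-p-2})$. There $\Phi(z)=z/(1+z)$ and $\varpi=1$. For $C^2$ nonlinearities, Theorems 2 and 3 answer the two questions of [RT]. I do not claim that the rate in Theorem 3 is optimal, and I do not compute the second term when $\gamma_0\le2\alpha$.

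**Method.** At a point $x$ we separate the jumps coming from $\{|y|<|x|/2\}$ and expand them in moments of $u$. The rest of the diffusion is handled by one linear estimate, Lemma 7. This is an analytic form of the "one large jump" principle for heavy-tailed branching processes [D, RSZ], where a constant analogous to $\kappa$ appears. The reduction to an ODE and the barriers in Section 3 are inspired by [CCR, CY, RT]. Harnack inequalities are used in place of cooperativity, for classical diffusion, in [G].

## 2. Preliminaries

Write $L_j=(-\Delta)^{\alpha_j}$, $L=\operatorname{diag}(L_j)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the following standard facts.

* The bounded mild solution belongs to $C([0,\infty);C_0(\mathbb R^d))$. It is classical for $t>0$ and uniformly Hölder continuous for $t\ge1$. It is nonnegative by (F2).
* Cooperative systems obey the comparison principle.
* The heat kernel $H^j_\tau$ of $L_j$ is a radially nonincreasing probability density. For $\tau$ in compact subsets of $(0,\infty)$ we have $H^j_\tau\le C\langle x\rangle^{-p}$, and $H^j_\tau\asymp\langle x\rangle^{-p}$ if $j\in J$ [BG].

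Suppose $W\asymp\langle x\rangle^{-p}$ and $|D^nW|\le C\langle x\rangle^{-p}$ for $n\le2$. Then
$$|L_j[W(\cdot/\ell)]|\le C_W\,\ell^{-2\alpha}\,W(\cdot/\ell)\qquad(\ell\ge1). \tag{7}$$
By scaling it suffices to take $\ell=1$. For jumps of length at most $1$ use Taylor's formula. For longer jumps use $\langle\cdot\rangle^{-p}*\langle\cdot\rangle^{-p}\le C\langle\cdot\rangle^{-p}$. The case $\alpha_j=1$ is immediate.

Let $k_j(x)=c_{d,\alpha_j}|x|^{-d-2\alpha_j}$ if $\alpha_j<1$, and $k_j=0$ if $\alpha_j=1$. Write $k=c_{d,\alpha}|x|^{-p}$. For $x\ne0$ define
$$I_jf(x)=\int_{|y|<|x|/2}k_j(x-y)f(y)\,dy,\qquad \Lambda_jf(x)=L_j\big(f\,\mathbf 1_{\{|y|\ge|x|/2\}}\big)(x).$$
Then $L_j=\Lambda_j-I_j$. Moreover, $\Lambda_jf(x)\ge0$ if $f(x)\ge0$ is the maximum of $f$ on $\{|y|\ge|x|/2\}$. The operators $\Lambda$ and $I$ act on vectors componentwise.

**Lemma 5 (maximum principle).** Let finitely many functions $w_\iota$ be continuous on $[t_0,\infty)\times\mathbb R^d$. Assume that they are nonpositive at $t_0$ and tend to $0$ as $|x|\to\infty$, locally uniformly in $t$. Suppose that $(\partial_t+L_{j(\iota)})w_\iota\le Cw_\iota$ wherever $w_\iota=\max_{\iota'}w_{\iota'}>0$. Then all $w_\iota\le0$.

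The same holds on $\{|x|\ge1\}$ with $\Lambda_j$ in place of $L_j$, provided all $w_\iota\le0$ for $1\le|x|\le2$.

*Proof.* Otherwise $e^{-(C+1)t}w_\iota$ has a positive maximum over $\iota$, $x$ and $t\le T$, for some $T$. At that point $\partial_tw_\iota\ge(C+1)w_\iota$ and the diffusion term is nonnegative, a contradiction. ∎

## 3. Proof of Theorem 1

**Upper bound.** Let $m_0=\sup_{i,t,x}u_i/\phi_i$. At a point where $\varrho:=u_i/\phi_i=\max_ju_j/\phi_j$, we have $(Au)_i\le\lambda\varrho\phi_i$. By (F1),
$$f_i(u)/\phi_i\le\lambda\varrho+C_0\varrho^{1+\delta}.$$
Choose $c_0$ with $\lambda c_0^{-\delta}=2^\delta C_0$. On $|\xi|>1$, the function $W_0(\xi)=c_0(|\xi|^{p\delta}-1)^{-1/\delta}$ satisfies
$$-\sigma\,\xi\cdot\nabla W_0=\lambda W_0+2^\delta C_0W_0^{1+\delta}.$$
Let $W$ be smooth on $\mathbb R^d$, equal to $W_0$ on $\{|\xi|>1,\ W_0\le m_0+1\}$, and at least $m_0$ elsewhere. Put
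$$g=\Theta(t)\,W\big(x/(\ell R)\big),\qquad \Theta'=C_W(\ell R)^{-2\alpha}\Theta,\qquad\Theta(0)=1.$$
For large $\ell$ we have $1\le\Theta\le2$ and $u_0\le g(0,\cdot)\phi$. By (7), $(\partial_t+L_i)g\ge\lambda g+C_0g^{1+\delta}$ wherever $g<m_0$. Lemma 5, applied to the functions $u_i/\phi_i-g$, gives $u\le g\phi$. This is the upper bound.

**Lemma 6.** Uniformly in $t\ge0$ and $i$, we have $u_i(t+1,\cdot)\asymp\langle\cdot\rangle^{-p}*|u(t,\cdot)|$.

*Proof.* For a nonnegative matrix $Q$, let $G_Q$ be the convolution kernel of
$$\sum_{n\ge0}\ \int_{\tau_0+\dots+\tau_n=1,\ \tau_l\ge0}e^{-\tau_0L}Qe^{-\tau_1L}\cdots Qe^{-\tau_nL}\,d\tau_1\cdots d\tau_n .$$
On the range of $u$ we have $Q'u-Cu\le F(u)\le Qu$, where $Q$ has large positive entries and $Q'$ is $c$ times the off-diagonal part of $A$. Iterating Duhamel's formula gives
$$e^{-C}G_{Q'}*u(t)\le u(t+1)\le G_Q*u(t).$$
The $(i,i')$ entry of the $n$-th integrand is a sum, over paths $i=i_0,\dots,i_n=i'$, of
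$$Q_{i_0i_1}\cdots Q_{i_{n-1}i_n}\;H^1_{t_1}*\dots*H^m_{t_m},\qquad t_j=\sum_{l:\,i_l=j}\tau_l .$$
By (7) and Gronwall's lemma, $H^j_\tau*\langle\cdot\rangle^{-p}\asymp\langle\cdot\rangle^{-p}$ uniformly for $\tau\in[0,1]$.

Some $t_j$ is at least $1/m$, so each convolution above is at most $C\langle x\rangle^{-p}$. The simplex has volume $1/n!$, so the entries of $G_Q$ are at most $C\langle x\rangle^{-p}$.

By irreducibility, some path from $i$ to $i'$ with positive $Q'$-weight visits an index $j\in J$. Keep only this path and the part of the simplex where $t_j\ge\frac12$. This shows that every entry of $G_{Q'}$ is at least $c\langle x\rangle^{-p}$. ∎

**Lower bound.** Lemma 6 gives $u_i(1,x)\ge c\langle x\rangle^{-p}$, and $|u|\le Cu_i$ for $t\ge1$. Hence, for $t\ge1$ and at a point where $\varrho:=u_i/\phi_i=\min_ju_j/\phi_j$,
$$f_i(u)/\phi_i\ge\lambda\varrho-C_1\varrho^{1+\delta}.$$
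Now take $W(\xi)=(1+\langle\xi\rangle^{p\delta})^{-1/\delta}$, which satisfies $-\sigma\xi\cdot\nabla W\le\lambda W(1-W^\delta)$. Put $g=\Theta(t)W(x/R)$ with $\Theta'=-C_WR^{-2\alpha}\Theta$.

If $\Theta(1)>0$ is small, then $g(1,\cdot)\phi\le u(1,\cdot)$, and $(\partial_t+L_i)g\le\lambda g-C_1g^{1+\delta}$ for $t\ge1$. Lemma 5, applied to $g-u_i/\phi_i$, gives $u\ge g\phi$. Since $\inf\Theta>0$, Theorem 1 follows. ∎

## 4. The linear estimate

Put $\zeta=R/|x|$, so that $\zeta^p=e^{\lambda t}|x|^{-p}$.

**Notation.** We write $\mathcal O(a,b)$ for a function bounded by
$$C\,\zeta^{p+a}R^{-b}(1+\zeta)^K\qquad(t\ge0,\ |x|\ge1)$$
for some $C,K$. For source terms we require the bound only for $|x|\ge8$. Multiplication by $|x|^{-q}$ turns $\mathcal O(a,b)$ into $\mathcal O(a+q,b+q)$.

We write $\mathcal E(s)$ for a finite sum of terms $\mathcal O(a,b)$ with $a\ge s$, $b\ge s$ and $(a,b)\ne(s,s)$.

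**Lemma 7.** Let $v$ be continuous on $[0,\infty)\times\{|x|\ge1\}$, with $|v|\le Ce^{\lambda t}$, and let $v\to0$ as $|x|\to\infty$ locally uniformly in $t$. Suppose that, for $t>0$ and $|x|\ge8$,
$$\partial_tv+\Lambda v=B(t,x)v+h,\qquad |B-A|\le C\min(1,\zeta^{p\delta}).$$
Let $s_1,s_2\ge0$, $N_1\ge1$ and $N_2\ge0$. Suppose that
$$|v(0,x)|\le C\big(N_1|x|^{-p-s_1}+N_2|x|^{-p-s_2}\big),\qquad h=N_1\mathcal E(s_1)+N_2\mathcal E(s_2).$$
Then $v=N_1\mathcal O(s_1,s_1)+N_2\mathcal O(s_2,s_2)$. The constants depend only on the constants and exponents in the hypotheses, and not on $N_1,N_2$.

*Proof.* Let $w=N_1|x|^{-s_1}+N_2|x|^{-s_2}$. For small $\nu\in(0,\alpha]$ and some $K$,
$$|B-A|\le C\omega,\qquad |h|\le C\omega\,\zeta^pw\,(1+\zeta)^K,\qquad\text{where }\ \omega=\frac{\zeta^\nu}{1+\zeta^\nu}+R^{-\nu}.$$
Take an integer $n$ with $n\nu\ge K+p+s_1$, and set
$$g=C_1\Theta(t)\,\zeta^p\,w\,(1+\zeta^\nu)^n,\qquad C_1\ge1.$$
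At each time, $g$ is a nonnegative combination of a fixed finite set of powers $|x|^{-q}$. By scaling, $\Lambda_i|x|^{-q}$ is a constant multiple of $|x|^{-q-2\alpha_i}$. So on $\Omega=\{|x|>8R^{1/2}\}$,
$$|\Lambda_ig|\le C_n|x|^{-2\alpha}g\le C_nR^{-\nu}g.$$
Define $\Theta$ by $\Theta(0)=1$ and $\Theta'=(C_n+n\nu\sigma)R^{-\nu}\Theta$. Then $\Theta$ is bounded, and
$$(\partial_t+\Lambda_i)g\ge(\lambda+n\nu\sigma\,\omega)\,g\quad\text{in }\Omega.$$

Consider a point of $\Omega$ where $\varrho:=\pm v_i/\phi_i=\max_j|v_j|/\phi_j>g$. There $\pm(Av)_i\le\lambda\varrho\phi_i$ and $|h|\le2^KC\omega\varrho$. Hence
$$\pm(\partial_t+\Lambda_i)v_i/\phi_i\le(\lambda+C_2\omega)\varrho,$$
with $C_2$ independent of $n$ and $C_1$. Fix $n$ so that also $n\nu\sigma\ge C_2$. At such a point we then have
$$(\partial_t+\Lambda_i)(\pm v_i/\phi_i-g)\le(\lambda+2C_2)(\varrho-g).$$

Outside $\Omega$,
$$g\ge C_1e^{\lambda t}(R/|x|^2)^{p+s_1}\ge 64^{-p-s_1}C_1e^{\lambda t}.$$
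So for large $C_1$ we have $|v_i|\le g\phi_i$ outside $\Omega$ and at $t=0$. Apply Lemma 5 to the $2m$ functions $\pm v_i/\phi_i-g$. ∎

In each application below, the a priori bound and the decay of $v$ are immediate from Theorem 1 and the explicit formulas. We take $N_1=1$ and $N_2=0$ unless stated otherwise.

We record three further elementary estimates. First, by scaling, if $q\ge0$ and $|y|^n|D^nf(y)|\le|y|^{-q}$ for $n\le2$ and $y\ne0$, then
$$|\Lambda_jf(x)|\le C|x|^{-q-2\alpha_j}. \tag{8}$$

Second, Taylor's formula on $|y|<|x|/2$ and the trivial bound elsewhere give
$$\big|k(x-y)\mathbf 1_{|y|<|x|/2}-k(x)\big|\le C|x|^{-p-q}|y|^q\qquad(0\le q\le1), \tag{9}$$
$$\big|k(x-y)\mathbf 1_{|y|<|x|/2}-k(x)+y\cdot\nabla k(x)\big|\le C|x|^{-p-q}|y|^q\qquad(1\le q\le2). \tag{10}$$

Third, if $0<\mu<\gamma_0$ and $|G(t)|\le CR^{p-\mu}$, then
$$\int_0^te^{(t-\tau)A}G(\tau)\,d\tau=e^{\lambda t}\phi\int_0^\infty e^{-\lambda\tau}\psi\cdot G(\tau)\,d\tau+O(R^{p-\mu}). \tag{11}$$
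This follows from the Perron–Frobenius expansion $e^{tA}=e^{\lambda t}\phi\psi^{T}+O(R^{p-\mu'})$, taken with $\mu<\mu'<\gamma_0$.

## 5. Proof of Theorem 2

Multiply $F$ by a smooth compactly supported cutoff equal to $1$ on a large cube containing the range of $u$, and containing $[0,\bar u]$ in the monostable case. This does not change $u$, and we shall see that it does not change $\Phi$.

**The profile.** Near $z=0$, (2) is equivalent to
$$\Phi(z)=z\phi+\int_0^\infty e^{\tau A}(F-A)\big(\Phi(ze^{-\lambda\tau})\big)\,d\tau.$$
Consider continuous functions on $(0,z_0]$ with $|\Phi(z)|\le2|\phi|z$, normed by $\sup|\Phi(z)|/z$. Since $|e^{\tau A}|\le Ce^{\lambda\tau}$, for small $z_0$ the right side maps this set into itself with Lipschitz constant $O(z_0^\delta)$. So there is a unique local solution. It extends to a bounded solution on $(0,\infty)$ because of the cutoff.

Differentiating (2) gives
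$$|(z\partial_z)^n\Phi|\le C\min(1,z)\qquad(n\le2). \tag{12}$$
If $F\in C^2$, we take $\delta=1$. Then (12) also holds for $n=3$, and $|(z\partial_z)^n\Phi-z\phi|\le Cz^2$ for $n\le2$.

**The approximate solution.** By Theorem 1,
$$\int|y|^q|u(t,y)|\,dy\le C_qR^{d+q}\qquad(0\le q<2\alpha). \tag{13}$$
In particular $|M(t)|\le CR^{p-2\alpha}$, and $0<\kappa<\infty$. Put $z=\kappa\zeta^p$ and $U=\Phi(z)$, so that $\partial_tU=F(U)$.

Let $E$ be the diagonal projection onto the components in $J$. Fix $\mu\in(0,2\alpha]$ with $\mu<\gamma_0$, and set
$$Y=k(x)\int_0^te^{(t-\tau)A}EM(\tau)\,d\tau-z\phi .$$
This is $|x|^{-p}$ times a function of $t$. By (3) and (11),
$$\partial_tY=AY+kEM,\qquad Y(0,x)=-\kappa|x|^{-p}\phi,\qquad |Y|\le C\zeta^pR^{-\mu}. \tag{14}$$

Let $B=\int_0^1DF(U+\tau(u-U))\,d\tau$. By Theorem 1 and (12), $|B-A|\le C\min(1,\zeta^{p\delta})$. The function $v=u-U-Y$ solves
$$\partial_tv+\Lambda v=Bv+(B-A)Y-\Lambda Y-\Lambda U+(Iu-kEM). \tag{15}$$
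The source terms are estimated as follows.

* By (14), $(B-A)Y=\mathcal O(p\delta,\mu)$.
* By (8), (12) and (14), $\Lambda Y$ and $\Lambda U$ are $\mathcal O(2\alpha,2\alpha)$.
* For $j\in J$, (9) and (13) with $q=\alpha$ give $I_ju_j-kM_j=\mathcal O(\alpha,2\alpha)$.
* For $j\notin J$, $|I_ju_j|\le Ck_j(x)R^d=\mathcal O(\mu,\mu+2\alpha)$.

Fix $0<s<\min(\alpha,\mu,p\delta)$. The source is then $\mathcal E(s)$. Also $v(0,\cdot)=u_0+O(|x|^{-p-p\delta})$. So for each $N_2>0$ there is $N_1\ge1$ with $|v(0,x)|\le N_1|x|^{-p-s}+N_2|x|^{-p}$. Lemma 7 and (14) give
$$|u-U|\le C_\eta\,\zeta^p\,(N_1R^{-s}+N_2)\qquad(|x|\ge\eta R\ge1).$$
Let $t\to\infty$ and then $N_2\to0$. We obtain $\zeta^{-p}|u-U|\to0$ uniformly on $|x|\ge\eta R$.

In particular, $u(t,R\xi)\to\Phi(\kappa|\xi|^{-p})$ for each $\xi\ne0$. Hence $\Phi$ takes values in the closure of the range of $u$, where $F$ was not modified. Theorem 1 gives $\Phi_i(z)\asymp\min(1,z)$, and the relative convergence follows.

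If $u_0=O(|x|^{-p-\epsilon})$, take $s\le\epsilon$ and $N_2=0$. This gives
$$u-U-Y=\mathcal O(s,s),\qquad u-U=\mathcal O(0,s), \tag{16}$$
and hence the exponential rate.

**The monostable case.** The vector $V=z\Phi'=F(\Phi)/\lambda$ is positive for small $z$. It solves the cooperative linear system $\lambda zV'=DF(\Phi)V$, so it stays positive. Since $u\le\bar u$, we have $\Phi\le\bar u$. Thus $\Phi$ increases to a nonzero equilibrium, which must be $u^*$.

It remains to show that $u(t_n,x_n)\to u^*$ whenever $t_n\to\infty$ and $|x_n|/R(t_n)\to0$. Along a subsequence, $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a mild solution $\tilde u$ defined for all real times. By Theorem 1, $c\phi\le\tilde u\le\bar u$, where $c>0$ can be taken so small that $F(c\phi)\ge0$.

The solutions of $\dot v=F(v)$ starting from $c\phi$ and from $\bar u$ are monotone, so both converge to $u^*$. Comparing $\tilde u$ with them from time $-T$ and letting $T\to\infty$ gives $\tilde u\equiv u^*$. ∎

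**Remark 8.** Suppose $u_0=\Psi(x/|x|)|x|^{-p}+o(|x|^{-p})$ with $\Psi\ge0$ smooth. In $U$, replace $\kappa$ by $\kappa+\psi\cdot\Psi$. To $Y$, add $(e^{tA}\Psi-e^{\lambda t}(\psi\cdot\Psi)\phi)|x|^{-p}$. The proof is otherwise unchanged and gives the profile $\Phi((\kappa+\psi\cdot\Psi)\zeta^p)$, which is in general not radial.

## 6. Asymmetry and the centre

From now on $F\in C^2$, $\delta=1$ and $u_0=O(|x|^{-p-2})$, so (16) holds.

For an orthogonal matrix $S$, write $f^S(x)=f(Sx)-f(x)$. All estimates below are uniform in $S$. With $B_S=\int_0^1DF(u+\tau u^S)\,d\tau$,
$$\partial_tu^S+\Lambda u^S=B_Su^S+Iu^S,\qquad |B_S-A|\le C\min(1,\zeta^p). \tag{17}$$
The function $u^S$ has integral zero over every ball centred at $0$. Therefore
$$|I_ju^S_j(x)|\le C\,\frac{k_j(x)}{|x|}\int_{|y|<|x|/2}|y|\,|u^S|\,dy. \tag{18}$$

Since $U+Y$ is radial, (16) gives $u^S=\mathcal O(s,s)$. We also have $|u^S|\le C\min(1,\zeta^p)$. Take a geometric mean of these two bounds, with small weight on the first. For all small $\epsilon_0>0$ this yields
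$$|u^S|\le CR^{-\epsilon_0}\min(\zeta^{1/2},\zeta^{p+\epsilon_0})\qquad(x\ne0). \tag{19}$$
For $|x|\le1$, (19) follows from boundedness.

**Lemma 9.** Put $\epsilon=\epsilon_0$ in case 1 of Theorem 3, and $\epsilon=1$ in cases 2 and 3. Then
$$\int|y|^q|u^S(t,y)|\,dy\le C_qR^{d+q-\epsilon}\qquad(1\le q<2\alpha+\epsilon). \tag{20}$$

*Proof.* **Case 1.** Integrate (19).

**Case 2.** We use the reflection idea behind Jones's theorem [J, CR]. Let $\operatorname{supp}u_0\subset\{|y|\le\ell/2\}$. Let $\mathcal H$ be a closed half-space containing this ball, and let $x\mapsto\hat x$ be the reflection in $\partial\mathcal H$.

Consider the closed convex cone of bounded continuous $v$ with $v(x)\ge v(\hat x)$ on $\mathcal H$. It contains $u_0$. It is preserved by $e^{-\tau L}$, because for $H=H^j_\tau$ and $x\in\mathcal H$,
$$H*v_j(x)-H*v_j(\hat x)=\int_{\mathcal H}\big(H(x-y)-H(x-\hat y)\big)\big(v_j(y)-v_j(\hat y)\big)\,dy\ge0.$$
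Let $\Pi$ be the projection onto $[0,\|u\|_\infty]^m$. For large $C$, the map $G(v)=F(\Pi v)+C\Pi v$ is Lipschitz and order preserving, so it also preserves the cone. Picard iteration for $\partial_tu+(L+C)u=G(u)$ shows that $u(t,\cdot)$ stays in the cone.

If $|x'|\ge|x|+\ell$, the half-space $\{y:|y-x|\le|y-x'|\}$ contains the ball, and so $u(t,x)\ge u(t,x')$. Writing $g(\tau)=u_i(t,\tau e_1)$, we deduce that
$$|u^S_i(t,y)|\le g(|y|-\ell)-g(|y|+\ell)\qquad(|y|\ge\ell).$$
Let $n=q+d-1$, so that $1\le n<p$. Shifting variables gives, for all large $T$,
$$\int_\ell^T\tau^n\big(g(\tau-\ell)-g(\tau+\ell)\big)d\tau\le C+\int_{2\ell}^\infty\big((\tau+\ell)^n-(\tau-\ell)^n\big)g(\tau)\,d\tau\le CR^n,$$
by Theorem 1. This proves (20).

**Case 3.** It suffices to prove $|u^S|\le C|x|^{-a}\min(1,\zeta^p)$ for $a=1$. This bound holds for $a=0$. Assume it for some $a\in[0,1)$. We prove it for $a'=\min(1,a+\alpha)$, so that finitely many steps reach $1$.

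By (18), the source in (17) satisfies two bounds:
$$|Iu^S|\le C|x|^{-p-a'}\int|y|^{a'}|u^S|\,dy=\mathcal O(a',a+2\alpha),\qquad |Iu^S|\le C|x|^{-a-2\alpha}\le C|x|^{-a'}.$$
The first bound and Lemma 7 give $u^S=\mathcal O(a',a')$. This is the claim on $|x|\ge\eta R$, for any fixed $\eta>0$.

Let $\Omega=\{\ell<|x|<\eta R\}$ with $\eta$ small and $\ell$ large. Then $t$ is large on $\Omega$, and $u$ is close to $u^*$ there by Theorem 2. Hence $B_S\chi\le-c\chi$ on $\Omega$, and $B_S$ has nonnegative off-diagonal entries.

Put $g=C_1|x|^{-a'}$. For large $\ell$, (8) gives $|\Lambda_ig|\le\frac c2g$ on $\Omega$. For large $C_1$ we have $|u_i^S|\le g\chi_i$ outside $\Omega$. At a point where $\varrho:=\pm u^S_i/\chi_i=\max_j|u_j^S|/\chi_j>g$,
$$(\partial_t+\Lambda_i)(\pm u_i^S/\chi_i-g)\le-c\varrho+C|x|^{-a'}+\tfrac c2g\le0,$$
again for large $C_1$. Lemma 5 gives $|u^S_i|\le g\chi_i$, which completes the step. ∎

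**The centre.** In all three cases, $\gamma_1:=2\alpha+\epsilon-1$ lies in $(0,2\alpha]$. Taking $S=-\mathrm{Id}$, we have $P_j=-\frac12\int y\,u_j^{S}\,dy$. By (20), $|P_j|\le CR^{p-\gamma_1}$. The case $q>1$ of (20) controls the tails, so $P_j$ is continuous. Thus (4) is well defined.

Replacing $u$ by $u(t,\cdot+x_0)$ preserves the hypotheses and $\kappa$. It replaces $P_j$ by $P_j-M_jx_0$, since moving the ball in (4) changes the integral by $O(\ell^{d-p})$ at fixed $t$. We may therefore assume from now on that $x_*=0$.

Write $P\cdot\nabla k$ for the vector $(P_j\cdot\nabla k)_j$, and define
$$Z(t,x)=-\int_0^te^{(t-\tau)A}E\,\big(P(\tau)\cdot\nabla k(x)\big)\,d\tau .$$
Because $x_*=0$, the leading term in (11) vanishes. Together with (8), this gives, for $0<\gamma<\min(\gamma_0,\gamma_1)$,
$$Z=\mathcal O(1,1+\gamma),\qquad \Lambda Z=\mathcal O(1+2\alpha,\,1+\gamma+2\alpha). \tag{21}$$

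## 7. Proof of Theorem 3

Fix $\gamma\in(0,1]$ with $\gamma<\min(\gamma_0,\gamma_1)$. In cases 2 and 3 we have $\gamma_1=2\alpha$.

**Step 1: angular oscillation.** We show that
$$u^S=\mathcal O(1,1+\gamma). \tag{22}$$
The function $u_j^S$ has mass zero and first moment $\tilde P_j=S^TP_j-P_j$. Since $\nabla k(Sx)=S\nabla k(x)$, we have $\partial_tZ^S=AZ^S-E(\tilde P\cdot\nabla k)$. So $v=u^S-Z^S$ solves
$$\partial_tv+\Lambda v=B_Sv+(B_S-A)Z^S-\Lambda Z^S+\big(Iu^S+E(\tilde P\cdot\nabla k)\big).$$
The source terms are estimated as follows.

* By (21), $(B_S-A)Z^S=\mathcal O(1+p,1+\gamma)$ and $\Lambda Z^S=\mathcal O(1+2\alpha,1+\gamma+2\alpha)$.
* For $j\in J$, (10) and (20) with $q=1+\gamma$ show that the last term is $\mathcal O(1+\gamma,1+\gamma_1)$.
* For $j\notin J$, (18) and (20) show that it is $\mathcal O(1+\gamma,1+\gamma+\gamma_1)$.

Thus the source is $\mathcal E(1+\gamma)$, and $v(0,\cdot)=O(|x|^{-p-2})$. Lemma 7 and (21) give (22).

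**Step 2: increments.** For a vector $e$ with $|e|\le1$, write $D_ef=f(\cdot+e)-f$. We show that, uniformly in $e$,
$$D_eu=e\cdot\nabla U+|e|\,\mathcal O(1,1+s)+\mathcal O(2,2). \tag{23}$$
Let $B_e=\int_0^1DF(u+\tau D_eu)\,d\tau$ and $v=D_eu-e\cdot\nabla(U+Y)$. Then $\partial_tv+\Lambda v=B_ev+h$, where
$$h=(B_e-DF(U))\,e\cdot\nabla U+(B_e-A)\,e\cdot\nabla Y-\Lambda\big(e\cdot\nabla(U+Y)\big)+\big(ID_eu-(e\cdot\nabla k)EM\big).$$
For $|x|\ge8$ we have $|B_e-A|\le C\min(1,\zeta^p)$. By (12) and (16), $B_e-DF(U)=\mathcal O(0,s)$. So the first two terms of $h$ are $|e|\,\mathcal O(1+p,1+s)$. By (8), the third is $|e|\,\mathcal O(1+2\alpha,1+2\alpha)$.

For the last term, change variables:
$$I_jD_eu_j=\int_{|y-e|<|x|/2}k_j(x+e-y)u_j(y)\,dy-\int_{|y|<|x|/2}k_j(x-y)u_j(y)\,dy.$$
The symmetric difference of the two balls has measure at most $C|e||x|^{d-1}$. On it, $u_j(y)\le C\zeta^p$ and $|x+e-y|\ge|x|/4$. Hence
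$$I_jD_eu_j=\int_{|y|<|x|/2}D_ek_j(x-y)\,u_j(y)\,dy+|e|\,\mathcal O(1+2\alpha,1+2\alpha).$$
For $j\notin J$, this integral is $|e|\,\mathcal O(1+\mu,1+\mu+2\alpha)$. For $j\in J$ we have, as in (9),
$$\big|D_ek(x-y)\mathbf 1_{|y|<|x|/2}-e\cdot\nabla k(x)\big|\le C|e||x|^{-p-1-\alpha}(1+|y|)^\alpha.$$
By (13), the integral then equals $(e\cdot\nabla k)M_j+|e|\,\mathcal O(1+\alpha,1+2\alpha)$.

Thus $h=|e|\,\mathcal E(1+s)$. Also $|v(0,x)|\le C|x|^{-p-2}+C|e||x|^{-2p-1}$. Apply Lemma 7 with $s_1=2$, $s_2=1+s$, $N_1=1$ and $N_2=|e|$. Since $\nabla Y=\mathcal O(1,1+\mu)$, we obtain (23).

**Step 3: conclusion.** Let $x,x'\in\Sigma(t)$ with $\ell:=|x'|-|x|>0$, and put $x''=|x'|\,x/|x|$. By (22),
$$u_i(t,x'')-u_i(t,x)=u_i(t,x'')-u_i(t,x')\ge-CR^{-1-\gamma}.$$
On the segment $[x,x'']$ we have $z=z_\theta+o(1)$, so the radial derivative of $U_i$ is at most $-c/R$. Divide the segment into $\lceil\ell\rceil$ equal steps and sum (23):
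$$u_i(t,x'')-u_i(t,x)\le-c\,\ell R^{-1}+C\ell R^{-1-s}+C(\ell+1)R^{-2}.$$
For large $t$, these two inequalities force $\ell\le CR^{-\gamma}$. So $\Sigma(t)$ lies in an annulus of width $CR^{-\gamma}$ centred at $x_*=0$. Since it also meets every ray from $x_*$, the Hausdorff estimate follows. ∎

## 8. Proof of Theorem 4

Translate so that $x_*=0$. Since $\gamma_0>2\alpha$, we may take $\mu=2\alpha$ in (14).

If $\alpha\ge\frac12$, use $P$ and $Z$ from Section 6. Because $\gamma_1>2\alpha-1$, we may take $\gamma>2\alpha-1$ in (21). If $\alpha<\frac12$, set $P=0$ and $Z=0$ in this section. In both cases,
$$Y+Z=\mathcal O(0,2\alpha),\qquad\Lambda(Y+Z)=\mathcal O(2\alpha,4\alpha). \tag{24}$$

**Step 1: the constant $\beta$.** Define
$$Tf(x)=\int\Big[\big(k(x-y)+y\cdot\nabla k(x)\big)\mathbf 1_{|y|<|x|/2}-k(x)\Big]f(y)\,dy.$$
The bracket is bounded by $C|x|^{-p}\min(1,|y|^2/|x|^2)$. Hence
$$|f|\le|y|^{-q},\quad d<q<d+2\qquad\Longrightarrow\qquad|Tf|\le C|x|^{-q-2\alpha}. \tag{25}$$
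We claim that, for $j\in J$,
$$(T-\Lambda_j)|\cdot|^{-p}=\beta\,|x|^{-p-2\alpha}. \tag{26}$$
By homogeneity, take $|x|=1$. The function
$$b(q)=\int_{|y|<1/2}\frac{k(x-y)-k(x)+y\cdot\nabla k(x)}{|y|^q}\,dy+k(x)\,|\mathbb S^{d-1}|\,\frac{2^{q-d}}{d-q}-\Lambda_j|\cdot|^{-q}(x)$$
is holomorphic for $0<\operatorname{Re}q<d+2$, $q\ne d$. At $q=p$ it equals the left side of (26). For $0<q<d$ it equals $-(-\Delta)^\alpha|\cdot|^{-q}(x)$. The classical formula for the Fourier transform of a power of $|x|$ [GS] gives, for these $q$,
$$b(q)=-4^\alpha\,\frac{\Gamma(\frac q2+\alpha)\,\Gamma(\frac{d-q}2)}{\Gamma(\frac q2)\,\Gamma(\frac{d-q}2-\alpha)}.$$
Analytic continuation to $q=p$ proves (26).

**Step 2: the source in (15).** We show that
$$Iu-kEM-\Lambda U=\beta|x|^{-2\alpha}z\,E\phi-E(P\cdot\nabla k)+\mathcal E(2\alpha). \tag{27}$$
For $j\notin J$ we have $I_ju_j=\mathcal O(2\alpha,4\alpha)$ and $\Lambda_jU_j=\mathcal O(2\alpha_j,2\alpha_j)$. Both are $\mathcal E(2\alpha)$.

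For $j\in J$, write
$$I_ju_j-kM_j=Tu_j-\nabla k(x)\cdot\int_{|y|<|x|/2}y\,u_j\,dy.$$
By (19), the odd part of $u$ is at most $Ce^{\lambda t}|y|^{-p-\epsilon_0}$. If $\alpha<\frac12$, take $\epsilon_0<1-2\alpha$ and integrate over $|y|<|x|/2$. If $\alpha\ge\frac12$, integrate over the complement. In either case,
$$\nabla k(x)\cdot\Big(\int_{|y|<|x|/2}y\,u_j\,dy-P_j\Big)=\mathcal O(2\alpha+\epsilon_0,\,2\alpha+\epsilon_0).$$

Next, $|u-z\phi|\le C\zeta^p(R^{-s}+\zeta^{1-\alpha})$ for all $x\ne0$. For $\zeta\le1$ this follows from (16) and $U=z\phi+O(z^2)$. For $\zeta\ge1$ it follows from boundedness. Since $p+1-\alpha<d+2$, (25) gives
$$Tu_j=\kappa\phi_je^{\lambda t}\,T|\cdot|^{-p}+\mathcal O(2\alpha,2\alpha+s)+\mathcal O(1+\alpha,2\alpha).$$
Finally, (8) and the bounds following (12) give
$$\Lambda_jU_j=\kappa\phi_je^{\lambda t}\,\Lambda_j|\cdot|^{-p}+\mathcal O(p+2\alpha,2\alpha).$$
Combining these estimates with (26) proves (27).

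**Step 3: the corrector.** The eigenvalue $\lambda$ is simple and $\psi\cdot(E\phi-\varpi\phi)=0$. So there is $\phi'\in\mathbb R^m$ with $(\lambda-A)\phi'=E\phi-\varpi\phi$. The function $V=z\Phi'(z)$ satisfies $\partial_tV=DF(U)V$. Put
$$X=\beta|x|^{-2\alpha}\big(\varpi\,t\,V+z\phi'\big).$$
A direct computation gives
$$BX+\beta|x|^{-2\alpha}zE\phi-\partial_tX=\beta|x|^{-2\alpha}\Big[\varpi t\,(B-DF(U))V+z(B-A)\phi'+\varpi(z\phi-V)\Big].$$
This is $\mathcal O(p+2\alpha,2\alpha)$, because $B-DF(U)=\mathcal O(0,s)$, $tR^{-s}$ is bounded, $|B-A|\le C\zeta^p$, and $|V-z\phi|\le Cz^2$.

By (8), (12) and $t\le CR^\alpha$, we have $\Lambda X=\mathcal O(4\alpha,3\alpha)$. By (24), $(B-A)(Y+Z)=\mathcal O(p,2\alpha)$.

It now follows from (15), (24) and (27) that $v=u-U-Y-Z-X$ satisfies
$$\partial_tv+\Lambda v=Bv+\mathcal E(2\alpha),\qquad v(0,\cdot)=O(|x|^{-p-2\alpha}).$$
Lemma 7 gives $v=\mathcal O(2\alpha,2\alpha)$. Using (24) once more,
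$$u=\Phi(z)+\beta\varpi\,t\,|x|^{-2\alpha}\,z\Phi'(z)+\mathcal O(0,2\alpha). \tag{28}$$

**Step 4: the level set.** For $x\in\Sigma(t)$ we have $z=z_\theta+o(1)$, and (28) gives
$$\Phi_i(z)-\Phi_i(z_\theta)=-\beta\varpi\,t\,|x|^{-2\alpha}z\Phi_i'(z)+O(R^{-2\alpha}).$$
Since $\Phi_i'(z_\theta)>0$, we first get $z-z_\theta=O(tR^{-2\alpha})$. Substituting this back and using $t^2R^{-4\alpha}=O(R^{-2\alpha})$, we obtain
$$z/z_\theta=1-\beta\varpi\,t\,r(t)^{-2\alpha}+O(R^{-2\alpha}).$$
As $|x|=r(t)\,(z/z_\theta)^{-1/p}$, this is (6). ∎
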